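\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{quest}[thm]{Question}
\newenvironment{mainthm}[2]{\medskip\noindent\textbf{Theorem #1} (#2)\textbf{.} \itshape}{\par\medskip}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\betti}{b^{(2)}}
\newcommand{\md}{\operatorname{mdim}}
\newcommand{\per}{\operatorname{per}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\FP}{\mathrm{FP}}
\renewcommand{\phi}{\varphi}

\begin{document}

\title{The Thurston norm of groups without the Atiyah Conjecture}
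\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that $\phi\mapsto \betti_k(\ker\phi)$ extends to a seminorm on $H^1(G;\R)$ for every group $G$ of type $\FP_{k+1}$ with $\betti_k(G)=0$. The case $k=1$, which we prove under a weaker finiteness condition, answers a question of Jaikin-Zapirain, Kudlinska and S\'anchez-Peralta. The seminorm is linear near every fibred class. In contrast to the torsion-free case under the Atiyah Conjecture, its unit ball need not be a polyhedron.
\end{abstract}

\maketitle

\section{Introduction}

Friedl--L\"uck \cite[Theorem 0.2]{FL19} express the Thurston norm \cite{Thu86} of an aspherical $3$-manifold through the $L^2$-Betti numbers of its infinite cyclic coverings. Their formula makes sense for any group $G$. For a non-zero character $\phi\colon G\to\Z$ put
\[ \beta_k(\phi)=[\Z:\phi(G)]\cdot \betti_k(\ker\phi), \]
and put $\beta_k(0)=0$. The function $\beta_1$ is called the \emph{Thurston map} of $G$.

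Convexity of such functions has been studied through Newton polytopes. Funke \cite{Fun18} proved that the determinant of a square matrix over $\Z G$ has a genuine polytope, and not just a formal difference of two, if $G$ is torsion-free, amenable and satisfies the Atiyah Conjecture. Kielak \cite{Kie20} removed amenability. Recently Jaikin-Zapirain, Kudlinska and S\'anchez-Peralta \cite[Theorems 1.1 and 1.2]{JKS26} showed that $\beta_k$ is a polyhedral seminorm if $G$ is of type $\FP_k(\Q)$, has $\betti_k(G)=0$, is torsion-free and satisfies the Atiyah Conjecture. This confirmed a conjecture of Friedl--L\"uck--Tillmann \cite{FLT19}. See Chen \cite{Che26} for related results on hyperbolic manifolds. In these works the Atiyah Conjecture supplies the skew-field over which polytopes are defined.

The Thurston map itself needs no skew-field, and the following question is raised in \cite[Section 1]{JKS26}. The condition $\FP_2(\ell^2)$ is recalled in Section~\ref{sub:map}. It holds for all finitely presented groups.

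\begin{quest}[Convexity of the Thurston map]\label{q:main}
Let $G$ be a group of type $\FP_2(\ell^2)$ with $\betti_1(G)=0$. Is $\beta_1(\phi+\psi)\le\beta_1(\phi)+\beta_1(\psi)$ for all characters $\phi,\psi$?
\end{quest}

Our main result answers this affirmatively and covers all degrees.

\begin{mainthm}{\ref{thm:groups}}{The Thurston norm of a group}
Let $k\geq1$ and let $G$ be a group with $\betti_k(G)=0$. Suppose that $G$ is of type $\FP_{k+1}(\Q)$, or that $k=1$ and $G$ is of type $\FP_2(\ell^2)$. Then $\beta_k$ extends to a seminorm on $H^1(G;\R)$.
\end{mainthm}

The proof loosely parallels the two steps of Funke's argument. He examines a square matrix one character at a time and assembles the results along faces. He then uses that non-negative polytopes with sum zero must vanish. We replace the polytope by the rate at which a module grows over large parallelograms in $\Z^2$. This rate is at least a sum of contributions from the sides, and we call the module \emph{of perimeter class} if equality holds. Working one side at a time, we show that the cokernel of an injective square matrix is of perimeter class. Positivity of the defect passes this on to all subquotients, and homology is a subquotient of the cokernel of the Laplacian.

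The same growth rate gives a version of Thurston's theorem on fibred faces.

\begin{mainthm}{\ref{thm:fibred}}{Linearity near fibred classes}
Let $G$ be of type $\FP_{k+1}$, where $k\geq 1$, and let $\phi\colon G\to\Z$ be an epimorphism whose kernel is of type $\FP_k$. Then $\betti_k(G)=0$ and the seminorm $\beta_k$ is linear in a neighbourhood of $\phi$.
\end{mainthm}

Polyhedrality, on the other hand, does not survive. So our main result cannot be obtained from any theory of polytopes.

\begin{mainthm}{\ref{thm:example}}{A seminorm which is not polyhedral}
For every $k\ge2$ there is a group $G$ of type $F_\infty$ with $\betti_k(G)=0$ and an epimorphism $G\to\Z^2=\langle x,y\rangle$ such that all characters factoring through it satisfy
\[ \beta_k(\phi)=\sum_{n\ge0}2^{-n-2}\,|n\phi(x)+\phi(y)|. \]
\end{mainthm}

We do not know whether such an example exists for $k=1$.

\section{Background on $L^2$-Betti numbers of kernels}

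\subsection{Dimension and crossed products}
Groups are countable, modules are left modules, and matrices act by right multiplication. We use L\"uck's dimension function for arbitrary modules over a group von Neumann algebra $\N(K)$. It is additive on short exact sequences and finite on finitely generated modules. It is also \emph{cofinal}: the dimension of a directed union of submodules is the supremum of their dimensions. On images of matrices it agrees with the dimension of Hilbert modules, and it is invariant under induction. See \cite[Theorems 6.7, 6.24 and 6.29]{Lue02}. For a $\Q G$-chain complex $C_*$ and a subgroup $H\le G$ we write
\[ \betti_k(C_*;H)=\dim_{\N(H)}H_k(\N(H)\otimes_{\Q H}C_*). \]
If $C_*$ is a free resolution of $\Q$, this is $\betti_k(H)$.

Let $\pi\colon G\to\Lambda$ be an epimorphism onto a finitely generated free-abelian group, with kernel $K$. Put $\N=\N(K)$ and $\dim=\dim_\N$. Choose a lift $g_h\in G$ of every $h\in\Lambda$ and consider the crossed product
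\[ R=\N*\Lambda=\bigoplus_{h\in\Lambda}\N g_h\subseteq\N(G). \]
For $0\neq v\in\Lambda$ let $R_v=\N*\Z v\subseteq R$ and $G_v=\pi^{-1}(\Z v)$. The \emph{support} of an element of $R^m$ is the set of $h\in\Lambda$ at which it has a non-zero coefficient.

A \emph{seed} of an $R$-module is a finitely generated $\N$-submodule $V$. Its translate $h\cdot V=g_hV$ is a seed which does not depend on the choice of lift. Translation preserves dimensions, because conjugation by $g_h$ preserves the trace of $\N$. For $S\subseteq\Lambda$ we put $S\cdot V=\sum_{h\in S}h\cdot V$. The same notation applies to $R_v$-modules.

\subsection{Mean dimension in a direction}
Write $[L]v=\{0,v,\dots,(L-1)v\}$.

\begin{dfn}[Mean dimension]
For an $R_v$-module $M$ and a seed $V\subseteq M$ let
\[ \md_v(V)=\lim_{L\to\infty}\frac{\dim([L]v\cdot V)}{L},\qquad \md_v(M)=\sup_V\md_v(V). \]
We put $\md_0=0$.
\end{dfn}

This is a linear analogue of Milnor's directional entropy \cite{Mil88}. The next lemma is standard, see for instance \cite{Vir19}. We include the short proof.

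\begin{lem}[Properties of mean dimension]\label{lem:mdim}
\begin{enumerate}
\item The limit exists and is monotone in $V$. For $L\geq 1$,
\[\dim([L]v\cdot V)\ge\dim V+(L-1)\md_v(V)\ge L\md_v(V).\]
\item If the seed $V$ generates $M$ over $R_v$, then $\md_v(M)=\md_v(V)$.
\item We have $\md_{nv}(M)=|n|\md_v(M)$ for $n\in\Z\smallsetminus\{0\}$.
\item The function $\md_v$ is cofinal and additive on short exact sequences. It vanishes if $\dim M<\infty$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) Let $P_j=\{-v,\dots,-jv\}\cdot V$, with $P_0=0$. After a translation, the $j$th increment of $L\mapsto\dim([L]v\cdot V)$ is $\dim V/(V\cap P_j)$. These numbers decrease from $\dim V$ to a limit, which must be $\md_v(V)$.

(2) Every seed lies in a translate of some $[w]v\cdot V$, and $[L]v+[w]v=[L+w-1]v$.

(3) For $n>0$ use $[L](nv)+[n]v=[nL]v$ and $V\subseteq[n]v\cdot V$. Replacing $v$ by $-v$ only translates $[L]v$.

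(4) Only additivity needs an argument. Let $0\to M'\to M\to M''\to0$ be exact. Given seeds $V'\subseteq M'$ and $V''\subseteq M''$, choose a seed $V\supseteq V'$ mapping onto $V''$. For every finite set $S$ we get
\begin{equation}\label{eq:super}
\dim(S\cdot V)\ge\dim(S\cdot V')+\dim(S\cdot V''),
\end{equation}
which gives one inequality.

Conversely, let $V\subseteq M$ be a seed with image $V''$, and let $\varepsilon>0$. We have $\md_v(V'')=\lim_j\dim V/(V\cap(P_j+M'))$. By cofinality there are $j$ and a seed $V'\subseteq M'$ with
\[ \dim V/(V\cap(P_j+V'))\le\md_v(V'')+\varepsilon. \]
Add the translates $V,v\cdot V,\dots,(L-1)v\cdot V$ to $[L]v\cdot V'$ one after another. After the first $j$ steps, each step increases the dimension by at most $\md_v(V'')+\varepsilon$. Hence $\md_v(V)\le\md_v(V')+\md_v(V'')+\varepsilon$.
\end{proof}

\subsection{Comparison with $L^2$-Betti numbers}
Step 1 of the following proof is the familiar F{\o}lner argument, compare \cite{Ele03}.

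\begin{lem}[Mean dimension of homology]\label{lem:compare}
For every chain complex $C_*$ of free $\Q G$-modules and every $v\ne0$ we have
\[ \md_v\big(H_k(R\otimes_{\Q G}C_*)\big)=\betti_k(C_*;G_v). \]
\end{lem}
\begin{proof}
Since $R\otimes_{\Q G}C_*=R_v\otimes_{\Q G_v}C_*$, we may assume that $\Lambda=\Z$, $v=1$ and $G=G_v$.

\medskip
\emph{Step 1:} For $A\in M_{m,n}(\Q G)$ we have $\md_1(R^mA)=\rk A$, where $\rk$ is the von Neumann rank over $G$.

Let $A$ be supported in $[-d,d]$. Let $W\subseteq\ell^2(G)^m$ be its kernel, $P$ the orthogonal projection onto $W$, and $\omega=m-\rk A$. Let $E_L$ be the projection onto the vectors supported in $[0,L)$, and let $W_L=W\cap\operatorname{im}E_L$. The operator $E_LPE_L$ has $K$-trace $L\omega$. It dominates the projection onto $W_L$ and is dominated by the projection onto $\overline{E_LW}$. Thus
\[ \dim W_L\le L\omega\le\dim\overline{E_LW}. \]
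For $w\in W$ the vector $(E_Lw)A=-(w-E_Lw)A$ is supported in $[-d,d)\cup[L-d,L+d)$. So $A$ has $K$-rank at most $4dn$ on $\overline{E_LW}$, and $\dim W_L\ge L\omega-4dn$. The seed $V=\N^mA$ generates $R^mA$ and satisfies $\dim([L]v\cdot V)=mL-\dim W_L$. The claim follows.

\medskip
\emph{Step 2:} Both sides of the lemma are determined by ranks of matrices.

Let $I$ and $J$ range over the finite subsets of bases of $C_k$ and $C_{k+1}$, and let $p_I$ delete the coordinates in $I$. Homology is the directed union over $I$ of the cycles in the span of $I$, taken modulo the boundaries in that span. Additivity, cofinality and Step 1 therefore show that both sides are equal to
\begin{equation}\label{eq:ranks}
\sup_I\inf_J\big(|I|-\rk(c_k|_I)-\rk(c_{k+1}|_J)+\rk(p_I\circ c_{k+1}|_J)\big),
\end{equation}
where $c_*$ is the differential.
\end{proof}

For $\Lambda=\Z$ we recover a known fact:
\begin{equation}\label{eq:torus}
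\text{if $\betti_k(\ker\phi)<\infty$ for some $\phi\ne0$, then $\betti_k(G)=0$.}
\end{equation}

\subsection{The Thurston map}\label{sub:map}
For a chain complex $C_*$ of free $\Q G$-modules let
\[ \beta_k(C_*;\phi)=[\Z:\phi(G)]\cdot\betti_k(C_*;\ker\phi),\qquad \beta_k(C_*;0)=0. \]
If $\Lambda=\Z^2$, then $v\mapsto\phi_v=\det(v,\pi(\cdot))$ is an isomorphism from $\Lambda$ onto the group of characters factoring through $\pi$. For primitive $v$ the character $\phi_v$ is surjective with kernel $G_v$. Lemmas~\ref{lem:mdim}(3) and \ref{lem:compare} give, for all $v\in\Z^2$,
\begin{equation}\label{eq:dictionary}
\beta_k(C_*;\phi_v)=\md_v\big(H_k(R\otimes_{\Q G}C_*)\big).
\end{equation}

Let $\U(G)$ be the algebra of operators affiliated to $\N(G)$, and let $I_G\subseteq\Q G$ be the augmentation ideal. Following \cite{JKS26}, a group $G$ is \emph{of type $\FP_2(\ell^2)$} if there are a finitely presented group $\widetilde G$ and an epimorphism $\widetilde G\to G$ inducing an isomorphism
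\[ \U(G)\otimes_{\Q\widetilde G}I_{\widetilde G}\cong\U(G)\otimes_{\Q G}I_G. \]
The group $G$ satisfies the \emph{Weak Atiyah Conjecture} if for some $l\geq1$ all matrices over $\Q G$ have von Neumann rank in $\frac1l\Z$.

\section{Modules of perimeter class}

In this section and the next, $\Lambda=\Z^2$. We introduce the property that takes the place of Funke's polytope class.

\begin{dfn}[Perimeter growth and perimeter class]
For linearly independent $u,v\in\Lambda$ let $Q_L=[L]u+[L]v$. The \emph{perimeter growth} of an $R$-module $M$ is
\[ \per_{u,v}(M)=\sup_V\ \limsup_{L\to\infty}\frac{\dim(Q_L\cdot V)}{L}, \]
where $V$ runs over all seeds. We call $M$ \emph{of perimeter class} if for all such $u,v$
\[ \per_{u,v}(M)=\md_u(M)+\md_v(M)<\infty. \]
\end{dfn}

One of the two inequalities holds for all modules.

\begin{lem}[Positivity]\label{lem:positive}
Every seed $V$ satisfies
\[ \dim(Q_L\cdot V)\ge L\md_u(V)+(L-1)\md_v(V). \]
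In particular, $\per_{u,v}(M)\ge\md_u(M)+\md_v(M)$.
\end{lem}
\begin{proof}
Put $V_L=[L]u\cdot V$. Lemma~\ref{lem:mdim}(1) gives
\[ \dim(Q_L\cdot V)\ge\dim V_L+(L-1)\md_v(V_L). \]
It also gives $\dim V_L\ge L\md_u(V)$ and $\md_v(V_L)\ge\md_v(V)$. For the last assertion, note that any two seeds lie in a common one.
\end{proof}

\begin{lem}[Subquotients and convexity]\label{lem:class}
Let $M_0$ be of perimeter class. Then every subquotient $M$ of $M_0$ is of perimeter class, and for all $u,v\in\Lambda$
\[ \md_{u+v}(M)\le\md_u(M)+\md_v(M). \]
\end{lem}
\begin{proof}
Let $u,v$ be independent and abbreviate $\mu=\md_u+\md_v$. Write $M=M_2/M_1$ with $M_1\subseteq M_2\subseteq M_0$. Take seeds $V_1\subseteq M_1$, $V\subseteq M$ and $V_3\subseteq M_0/M_2$. Applying (\ref{eq:super}) twice, we find a seed $V_0\subseteq M_0$ with
\[ \dim(Q_L\cdot V_0)\ge\dim(Q_L\cdot V_1)+\dim(Q_L\cdot V)+\dim(Q_L\cdot V_3) \]
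for all $L$. Estimate the first and third terms by Lemma~\ref{lem:positive}, divide by $L$, and take suprema. This yields
\[ \mu(M_1)+\per_{u,v}(M)+\mu(M_0/M_2)\le\per_{u,v}(M_0)=\mu(M_0). \]
By additivity, $\mu(M_0)=\mu(M_1)+\mu(M)+\mu(M_0/M_2)$, and all these terms are finite. Hence $\per_{u,v}(M)\le\mu(M)$, and $M$ is of perimeter class.

The diagonal $[L](u+v)$ is contained in $Q_L$. Therefore
\[ \md_{u+v}(M)\le\per_{u,v}(M)=\mu(M). \]
For dependent $u,v$ the inequality follows from Lemma~\ref{lem:mdim}(3).
\end{proof}

\section{Perimeter class and square matrices}

This section proves our substitute for the polytope theorems of Funke and Kielak.

\begin{thm}[Perimeter class and square matrices]\label{thm:square}
The cokernel of an injective $R$-linear map $D\colon R^m\to R^m$ is of perimeter class.
\end{thm}

The idea is to count the relations supported in a large square. Those coming from the interior are evident. Each of the others sits along a single side, where it is already visible in a thin rectangle.

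\begin{proof}
Let $M$ be the cokernel and let $u,v$ be independent. The ring $R$ is free of finite rank over $\N*(\Z u+\Z v)$. Passing to this subring and enlarging $m$, we may assume that $u=(1,0)$ and $v=(0,1)$.

For $S\subseteq\Z^2$ let $F_S\subseteq R^m$ consist of the elements supported in $S$, so that $\dim F_S=m|S|$. Choose $d\ge1$ with $D(F_S)\subseteq F_{S+[-d,d]^2}$ for all $S$. Let $V$ be the image of $F_{\{0\}}$ in $M$. Put
\begin{gather*}
Q(a,b)=[0,a)\times[0,b),\qquad f(a,b)=\dim(Q(a,b)\cdot V),\\
W(a,b)=D^{-1}(F_{Q(a,b)}).
\end{gather*}
Since $D$ is injective, $f(a,b)=mab-\dim W(a,b)$. For $r\ge0$ put
\[ W_r(a,b)=W(a,b)\cap F_{[-r,a+r)\times[-r,b+r)},\qquad f_r(a,b)=mab-\dim W_r(a,b). \]
By cofinality, $f_r(a,b)$ decreases to $f(a,b)$ as $r\to\infty$. Every seed of $M$ lies in a translate of some $Q(a,a)\cdot V$. Hence
\begin{equation}\label{eq:perM}
\per_{u,v}(M)=\limsup_{L\to\infty}f(L,L)/L.
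\end{equation}

\medskip
\emph{Step 1:} The numbers $\mu_u=\md_u(M)$ and $\mu_v=\md_v(M)$ are finite.

For $a,b\ge2d$ call $[d,a-d)\times[d,b-d)$ the \emph{core} of $Q(a,b)$. Every element supported in the core belongs to $W_0(a,b)$, so $f(a,b)\le2dm(a+b)$. It follows that $\md_u(Q(a,a)\cdot V)\le2dm$ for all $a\geq 2d$. Thus $\mu_u\le2dm$, and likewise $\mu_v\le 2dm$.

\medskip
\emph{Step 2:} Put $w=4d$ and let $\varepsilon>0$. There are $r$ and $L_0$ such that all positive multiples $L$ of $L_0$ satisfy
\[ f_r(L,w)\le(\mu_u+\varepsilon)L,\qquad f_r(w,L)\le(\mu_v+\varepsilon)L. \]

We have $\lim_Lf(L,w)/L=\md_u(Q(1,w)\cdot V)\le\mu_u$, and similarly for $v$. So we can first choose $L_0$ and then $r$ to make both inequalities hold for $L=L_0$. For $L=jL_0$ consider the translates of $W_r(L_0,w)$ by $iL_0u$, where $0\le i<j$. They lie in $W_r(L,w)$. Their sum is direct, because $D$ is injective and their images have disjoint supports. Hence $f_r(L,w)\le jf_r(L_0,w)$. The other direction is symmetric.

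\medskip
\emph{Step 3:} With $c=2m(r+d)(w+2r)$ we have, for all $L\ge w$,
\[ f(L,L)\le f_r(L,w)+f_r(w,L)+2c. \]

Let $Y\subseteq W_r(L,w)$ consist of the elements supported in the union of the two strips
\[ T^-=[d,L-d)\times[-r,d),\qquad T^+=[d,L-d)\times[w-d,w+r). \]
The module $W_r(L,w)$ is the direct sum of the module of all elements supported in the core and of its own elements vanishing on the core. An element of the second summand lies in $Y$ as soon as it also vanishes on
\[ \big([-r,d)\cup[L-d,L+r)\big)\times[-r,w+r). \]
This set has $c/m$ points. Therefore
\begin{align*}
\dim Y&\ge mLw-f_r(L,w)-m(L-2d)(w-2d)-c\\
&\ge2dmL-f_r(L,w)-c.
\end{align*}

Write $y\in Y$ as $y^-+y^+$ with $y^\pm\in F_{T^\pm}$. Then $D(y^-)$ is supported at heights less than $2d$, and $D(y^+)$ at heights at least $w-2d=2d$. Their sum is supported in $Q(L,w)$, so each of them is. Hence $Y=Y^-\oplus Y^+$ with $Y^\pm=Y\cap F_{T^\pm}$.

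Both $Y^-$ and the translate of $Y^+$ by $(L-w)v$ lie in $W(L,L)$. They are supported in
\[ [d,L-d)\times[-r,d)\qquad\text{and}\qquad[d,L-d)\times[L-d,L+r). \]
Exchanging the coordinates produces two more submodules of $W(L,L)$, along the vertical sides. Their total dimension is at least $2dmL-f_r(w,L)-c$. The four strips and the core of $Q(L,L)$ are pairwise disjoint. We conclude that
\begin{align*}
\dim W(L,L)&\ge m(L-2d)^2+4dmL-f_r(L,w)-f_r(w,L)-2c\\
&\ge mL^2-f_r(L,w)-f_r(w,L)-2c,
\end{align*}
as claimed.

\medskip
\emph{Step 4:} Conclusion.

For large multiples $L$ of $L_0$, Steps 2 and 3 give $f(L,L)\le(\mu_u+\mu_v+2\varepsilon)L+2c$. Since $f(L,L)$ is monotone in $L$, equation (\ref{eq:perM}) shows $\per_{u,v}(M)\le\mu_u+\mu_v+2\varepsilon$. Now let $\varepsilon\to0$ and apply Lemma~\ref{lem:positive}.
\end{proof}

\section{Perimeter class and the Thurston norm}

To apply Theorem~\ref{thm:square} we have to find homology inside the cokernel of a square matrix. This is where finiteness conditions enter.

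\begin{dfn}[Finite $L^2$-acyclicity]
A chain complex $C_*$ of free $\Q G$-modules is \emph{finitely $L^2$-acyclic in degree $k$} if $C_k$ has finite rank and there is a free submodule $C'\subseteq C_{k+1}$ of finite rank such that $C'\to C_k\to C_{k-1}$ has vanishing middle $L^2$-Betti number.
\end{dfn}

\begin{lem}[Homology and the Laplacian]\label{lem:laplace}
Let $C_*$ be finitely $L^2$-acyclic in degree $k$, and let $\Lambda$ have any finite rank. Then $H_k(R\otimes_{\Q G}C_*)$ is a subquotient of the cokernel of an injective map $R^m\to R^m$.
\end{lem}
\begin{proof}
Let $m$ be the rank of $C_k$. The maps $C_k\to C_{k-1}$ and $C'\to C_k$ are given by finite matrices $A$ and $B$ with $BA=0$. Put $\Delta=AA^*+B^*B$. Its kernel on $\ell^2(G)^m$ is the reduced middle $\ell^2$-homology of $C'\to C_k\to C_{k-1}$, which is zero. In particular, $\Delta$ is injective on $R^m\subseteq\ell^2(G)^m$.

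Let $Z\subseteq R^m$ be the module of cycles. Suppose that $y\in R^m$ and $y\Delta\in Z$. Then $yAA^*A=0$. Taking inner products in $\ell^2$ gives first $yAA^*=0$ and then $yA=0$. So $y\Delta=(yB^*)B$ is a boundary. Thus the homology is a quotient of $Z/(Z\cap R^m\Delta)$, which embeds into $R^m/R^m\Delta$.
\end{proof}

\begin{thm}[The Thurston norm of a chain complex]\label{thm:complex}
Let $G$ be any group and let $C_*$ be finitely $L^2$-acyclic in degree $k$. Then $\beta_k(C_*;\cdot)$ is finite, absolutely homogeneous and subadditive on $\Hom(G,\Z)$. If $G$ is finitely generated, it extends uniquely to a seminorm on $H^1(G;\R)$.
\end{thm}
\begin{proof}
Homogeneity holds by definition. For finiteness let $\phi$ be surjective and take $\pi=\phi$. Let the matrix $\Delta$ of Lemma~\ref{lem:laplace} be supported in $[-d,d]$. The elements of $R^m$ supported in $[-L,L]$ contain the injective image of those supported in $[d-L,L-d]$. So their image in $R^m/R^m\Delta$ has dimension at most $2dm$. By cofinality and Lemma~\ref{lem:laplace},
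\[ \betti_k(C_*;\ker\phi)=\dim H_k(R\otimes_{\Q G}C_*)\le2dm. \]

For proportional characters, subadditivity follows from homogeneity. Two independent characters factor through an epimorphism $\pi\colon G\to\Z^2$. By Lemma~\ref{lem:laplace} and Theorem~\ref{thm:square}, Lemma~\ref{lem:class} applies to $H_k(R\otimes_{\Q G}C_*)$. Subadditivity now follows from (\ref{eq:dictionary}).

Finally, a finite, absolutely homogeneous and subadditive function on $\Z^n$ extends to a seminorm on $\Q^n$. This extension is Lipschitz, so it extends uniquely to $\R^n$.
\end{proof}

We can now answer Question~\ref{q:main}.

\begin{thm}[The Thurston norm of a group]\label{thm:groups}
Let $k\ge1$ and let $G$ be a group with $\betti_k(G)=0$. Suppose that one of the following holds:
\begin{enumerate}
\item $G$ is of type $\FP_{k+1}(\Q)$;
\item $k=1$ and $G$ is of type $\FP_2(\ell^2)$;
\item $G$ is of type $\FP_k(\Q)$ and satisfies the Weak Atiyah Conjecture.
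\end{enumerate}
Then $\beta_k$ extends to a seminorm on $H^1(G;\R)$. In case (3) it is the maximum of finitely many rational linear forms.
\end{thm}
\begin{proof}
In each case $G$ is finitely generated. By Theorem~\ref{thm:complex} it suffices to find a free resolution of $\Q$ which is finitely $L^2$-acyclic in degree $k$. In case (1), any resolution of finite rank up to degree $k+1$ will do.

In case (2), extend a finite presentation of $\widetilde G$ to a presentation of $G$ on the same generators. Extend the chain complex of the Cayley complex to a free resolution, and let $C'$ be spanned by the relators of $\widetilde G$. The modules $\U(G)\otimes I_{\widetilde G}$ and $\U(G)\otimes I_G$ are the cokernels of the two Fox matrices over $\U(G)$. By hypothesis, $C'$ and $C_2$ therefore have the same image over $\U(G)$. Since $L^2$-Betti numbers can be computed over $\U(G)$ \cite[Theorem 8.29]{Lue02}, the middle $L^2$-Betti number of $C'\to C_1\to C_0$ is $\betti_1(G)=0$.

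In case (3), take a resolution of finite rank up to degree $k$. The ranks $\rk(c_{k+1}|_J)$ for finite $J$ have as supremum the dimension of the $k$-cycles. They lie in $\frac1l\Z$, so the supremum is attained. Moreover, formula (\ref{eq:ranks}) for $\ker\phi$ shows that $l\beta_k$ takes integer values on $\Hom(G,\Z)$. A seminorm on $\R^n$ which is integral on $\Z^n$ is a maximum of finitely many integral linear forms \cite[Theorem 2]{Thu86}.
\end{proof}

Case (3) includes \cite[Theorems 1.1 and 1.2]{JKS26}, where one may take $l=1$. The following consequence has no $L^2$-hypothesis on $G$ at all.

\begin{cor}[Kernels with vanishing $L^2$-Betti number]
Let $G$ be of type $\FP_{k+1}(\Q)$, for instance finitely presented if $k=1$. The non-zero characters $\phi$ with $\betti_k(\ker\phi)=0$ form, together with $0$, a direct summand of $\Hom(G,\Z)$.
\end{cor}
\begin{proof}
If there is such a character, then $\betti_k(G)=0$ by (\ref{eq:torus}). The null set of a seminorm is a linear subspace.
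\end{proof}

\begin{remark}[Twisted $L^2$-Euler characteristic]
Let $G$ be finitely generated and let $X$ be a finite free $L^2$-acyclic $G$-CW-complex. The twisted $L^2$-Euler characteristic of \cite{FL19} is $\sum_k(-1)^k\beta_k(C_*(X;\Q);\phi)$. By Theorem~\ref{thm:complex} it is a difference of two seminorms in $\phi$. In particular, it extends continuously to $H^1(G;\R)$ without any further condition on $G$.
\end{remark}

\section{Fibred classes}

Subadditivity came from comparing a parallelogram with its diagonal. Near a fibred class, all the homology of the parallelogram can be pushed onto the diagonal, and equality results. The model for this argument is the linearity of directional entropy on expansive cones \cite{Mil88,BL97}.

\begin{thm}[Linearity near fibred classes]\label{thm:fibred}
Let $G$ be of type $\FP_{k+1}$, where $k\geq 1$, and let $\phi\colon G\to\Z$ be an epimorphism whose kernel is of type $\FP_k$. Then $\betti_k(G)=0$ and the seminorm $\beta_k$ is linear in a neighbourhood of $\phi$.
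\end{thm}
\begin{proof}
The first claim follows from (\ref{eq:torus}). Choose a free $\Z G$-resolution $C_*$ of $\Z$ of finite rank up to degree $k+1$, in which no basis element has zero boundary. By Bieri--Renz \cite[Theorems 4.1 and 5.1]{BR88}, the identity of $\Z$ lifts to chain maps $\Phi_\pm$ which strictly increase the valuation induced by $\pm\phi$ in degrees at most $k$. After passing to powers, every group element $g$ occurring in the matrix of $\Phi_\pm$ on $C_k$ satisfies $\pm\phi(g)>0$. These finitely many inequalities define an open convex cone $U\subseteq H^1(G;\R)$ containing $\phi$. Let $\sigma_\pm$ be chain homotopies from the identity to $\Phi_\pm$.

By homogeneity and continuity, it suffices to prove $\beta_k(\psi_1+\psi_2)\ge\beta_k(\psi_1)+\beta_k(\psi_2)$ for independent integral $\psi_1,\psi_2\in U$. Choose an epimorphism $\pi\colon G\to\Z^2$ with $\psi_1=\phi_u$ and $\psi_2=\phi_v$, and regard the characters as functions on $\Z^2$. We may assume $\delta=\det(u,v)>0$. Put $\psi=\psi_1+\psi_2$ and $M=H_k(R\otimes_{\Z G}C_*)$. In view of (\ref{eq:dictionary}) and Lemma~\ref{lem:positive}, we have to show
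\[ \per_{u,v}(M)\le\md_{u+v}(M). \]

Fix a seed $V\subseteq M$. Below, \emph{near} means within a distance bounded independently of $L$ and of the cycle in question. Every element of $Q_L\cdot V$ is represented by a cycle $z$ supported near
\[ P_L=\{0\le\psi_1\le\delta L,\ -\delta L\le\psi_2\le0\}. \]

\medskip
\emph{Step 1:} The cycle $z$ is homologous to one supported near $P_L$ and near $\{\psi=0\}$.

We have $z-\Phi_+^nz=\partial y_n$ with $y_n=\sigma_+(z+\Phi_+z+\dots+\Phi_+^{n-1}z)$. As $\Phi_+$ increases both $\psi_1$ and $\psi_2$, the chain $y_n$ is supported near $\{\psi_1\ge0,\ \psi_2\ge-\delta L\}$, uniformly in $n$. Hence its part $y$ in $\{\psi<0\}$ is supported near $P_L$. Choose $n$ so large that $\Phi_+^nz$ is supported in $\{\psi\ge0\}$. Then
\[ z'=z-\partial y=\Phi_+^nz+\partial(y_n-y) \]
is supported near $P_L$ by the first expression, and near $\{\psi\ge0\}$ by the second.

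Repeat the construction for $z'$ with $\Phi_-$, cutting off the part in $\{\psi>0\}$. The result is supported near $P_L$ and near $\{\psi\le0\}$. It remains supported near $\{\psi\ge0\}$, because so is the boundary we subtract.

\medskip
\emph{Step 2:} The estimate.

Put $w=u+v$. By Step 1 there is a finite set $T$, independent of $L$, such that $Q_L\cdot V$ is represented by cycles supported in $T+[L]w$. Let $F_L\subseteq F$ be the modules of $k$-chains supported in $T+[L]w$ and in $T+\Z w$. The seed $F_1$ generates $F$ over $R_w$, and $F_L=[L]w\cdot F_1$. For any $R_w$-submodule $Y\subseteq F$, the number $\dim(Y\cap F_L)$ is $\dim F_L$ minus the dimension of the image of $F_L$ in $F/Y$. So Lemma~\ref{lem:mdim} gives
\[ \lim_{L\to\infty}\dim(Y\cap F_L)/L=\md_w(F)-\md_w(F/Y)=\md_w(Y). \]
Apply this to the cycles $Z$ and the boundaries $B$ lying in $F$. We obtain
\[ \limsup_{L\to\infty}\dim(Q_L\cdot V)/L\le\md_w(Z)-\md_w(B)=\md_w(Z/B)\le\md_w(M).\qedhere \]
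\end{proof}

\section{Seminorms which are not polyhedral}

We finish by showing that the last sentence of Theorem~\ref{thm:groups} fails in case (1).

\begin{thm}[A seminorm which is not polyhedral]\label{thm:example}
For every $k\ge2$ there is a group $G$ of type $F_\infty$ with $\betti_k(G)=0$ and an epimorphism $G\to\Z^2=\langle x,y\rangle$ such that all characters factoring through it satisfy
\begin{equation}\label{eq:example}
\beta_k(\phi)=\sum_{n\ge0}2^{-n-2}\,|n\phi(x)+\phi(y)|.
\end{equation}
In particular, the unit ball of $\beta_k$ is not a polyhedron.
\end{thm}

We first realize this function by a matrix, using the block decomposition of lamplighter operators found in \cite{DS02}. We then transfer it to a group by means of a graph-wreath product \cite{KM16} and the method of Davis--Leary \cite{DL03}.

\begin{proof}
Let $\Theta$ be Thompson's group $V$. It is of type $F_\infty$ \cite{Bro87}. It contains the lamplighter group $\Z/2\wr\Z=\langle a,t\rangle$: take an involution $a$ supported in a dyadic interval whose translates under the powers of $t$ are disjoint. Put $\Gamma=\Theta\times\langle x,y\rangle$. With $\N=\N(\Theta)$, the projection $\Gamma\to\Z^2$ has crossed product $R=\N[\Z^2]$.

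\medskip
\emph{Step 1:} A matrix.

The projections $e_i=\frac12(1+t^{-i}at^i)$ commute and are independent of trace $\frac12$. Put $s=e_0t$, so that $ss^*=e_0$ and $s^*s=e_1$. Let
\[ T=\begin{pmatrix}xs&1-e_0\\ y(1-e_1)&s^*\end{pmatrix},\qquad \Omega=2(1-T)\in M_{2,2}(\Z\Gamma),\qquad M=R^2/R^2\Omega. \]
We claim that $\md_v(M)$ is the right-hand side of (\ref{eq:example}) for $\phi=\det(v,\cdot)$.

For $j\ge1$ the projection $q_j=(1-e_0)e_1\cdots e_{j-1}(1-e_j)$ has trace $2^{-j-1}$. The elements $E^j_{il}=t^iq_jt^{-l}$ with $0\le i,l<j$ are matrix units. The projections $p_j=\sum_iE^j_{ii}$ are mutually orthogonal, have sum $1$, and commute with the entries of $T$. Moreover,
\[ sp_j=\sum_{i<j-1}E^j_{i+1,i},\qquad(1-e_0)p_j=E^j_{00},\qquad(1-e_1)p_j=E^j_{j-1,j-1}. \]
Thus on $(Rp_j)^2\cong(Rq_j)^{2j}$ the matrix $T$ is a weighted cyclic permutation whose weights have product $x^{j-1}y$. Elementary operations identify the corresponding summand of $M$ with
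\[ M_j=Rq_j/Rq_j(1-x^{j-1}y). \]
This is a direct sum of copies of $\N q_j$ indexed by $\Z^2/\langle x^{j-1}y\rangle$, and $v$ permutes the copies. If $\phi(x^{j-1}y)\ne0$, it does so freely with $|\phi(x^{j-1}y)|$ orbits. Otherwise all orbits are finite. In both cases
\[ \md_v(M_j)=2^{-j-1}|(j-1)\phi(x)+\phi(y)|. \]
The module $\N/\bigoplus_j\N p_j$ has dimension zero, and hence so does $M/\bigoplus_jM_j$. The claim follows from Lemma~\ref{lem:mdim}(4).

\medskip
\emph{Step 2:} A complex.

Let $Y$ be the $k$-skeleton of a model for $E\Gamma$ with finitely many orbits of cells in each dimension. Attach two $(k-1)$-spheres at every point of one vertex orbit. Then attach two free orbits of $k$-cells whose boundaries are the combinations of these spheres given by the rows of $\Omega$. The chain complex of the resulting space is the direct sum of $C_*(Y)$ and of $\Omega$, placed in degrees $k$ and $k-1$.

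The quotient by $\Gamma$ is homotopy equivalent to a finite simplicial complex, which becomes flag after barycentric subdivision. Let $X$ be the corresponding $\Gamma$-covering. It is a flag complex, and $\Gamma$ acts freely on its simplices with finitely many orbits.

Let $v$ be primitive. The group $\Gamma_v\cong\Theta\times\Z$ is $L^2$-acyclic \cite[Theorem 7.2]{Lue02}, so $Y$ contributes nothing in degree $k-1$. Lemma~\ref{lem:compare} gives
\[ \betti_{k-1}(C_*(X;\Q);\Gamma_v)=\md_v(M). \]

\medskip
\emph{Step 3:} A group.

Let $\mathcal A$ be the right-angled Artin group of $X$, and put $G=\mathcal A\rtimes\Gamma$. This group acts on the universal covering $E$ of the Salvetti complex of $\mathcal A$, which is contractible. There are finitely many orbits of cells. The vertex stabilizers are conjugate to $\Gamma$, and all other cell stabilizers are trivial. Hence $G$ is of type $F_\infty$ by \cite{Bro87}.

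Let $H=\mathcal A\rtimes\Gamma_v$ be the kernel of the character of $G$ induced by $\det(v,\cdot)$. All non-trivial stabilizers of $H$ on $E$ are $L^2$-acyclic. By \cite[Theorems 6.54 and 8.29]{Lue02}, the complex $\U(H)\otimes_{\Z H}C_*(E)$ therefore computes the $L^2$-Betti numbers of $H$.

For $i\ge1$ we have $C_i(E)=\Z H\otimes_{\Z\Gamma_v}C_{i-1}(X)$. The cube $e_\tau$ of an oriented simplex $\tau=[w_0,\dots,w_{i-1}]$ has boundary
\[ \partial e_\tau=\sum_l(-1)^l(w_l-1)e_{\tau\smallsetminus w_l}. \]
So in degrees $i\ge1$ the assignment
\[ e_\tau\mapsto\prod_{w\in\tau}(w-1)\otimes\tau \]
defines an $H$-equivariant chain map to $\Z H\otimes_{\Z\Gamma_v}C_{*-1}(X)$. It becomes an isomorphism over $\U(H)$, since each vertex $w$ has infinite order in $H$ and hence $w-1$ is invertible in $\U(H)$. As $k\ge2$, invariance under induction yields
\[ \betti_k(H)=\betti_{k-1}(C_*(X;\Q);\Gamma_v)=\md_v(M). \]

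This proves (\ref{eq:example}) for surjective characters, and the general case follows by homogeneity. We have $\betti_k(G)=0$ by (\ref{eq:torus}). By continuity, (\ref{eq:example}) also holds for real characters. On the line $\phi(x)=1$ its right-hand side has a corner at $\phi(y)=-n$ for every $n\ge0$. So $\beta_k$ is not the maximum of finitely many linear forms.
\end{proof}

The construction shifts degrees by one and relies on finite subgroups of unbounded order. It leaves the following open.

\begin{quest}
Is the seminorm $\beta_1$ polyhedral for every finitely presented group $G$ with $\betti_1(G)=0$? Are the seminorms $\beta_k$ polyhedral for every $L^2$-acyclic group of type $F$?
\end{quest}

\end{document}
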